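\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Vertex conditions for thin Dirichlet junctions]
{Realization of all vertex conditions by Dirichlet problems in thin graph-like junctions with resonant nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet Laplacian is considered in a junction of cylinders of thickness $\eps$ in $\R^n$, $n\ge2$, which shrinks to a graph as $\eps\to0$. For a generic node, the edges decouple in the limit near the first threshold. We determine all the vertex conditions that can be obtained instead by choosing the node.

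Every self-adjoint vertex condition that is invariant under complex conjugation is realized by geometry alone. The nodes are smooth and have diameter $\Oh(\eps)$, and the resolvents converge in norm at the rate $\Oh(\eps^{1/2})$. The remaining self-adjoint conditions are realized with a magnetic field in the node. If conditions containing the spectral parameter are admitted, the limits at a vertex correspond exactly to the contractive analytic matrix functions on the upper half-plane, and the limits without a field to the symmetric ones.

In particular, every compact metric graph with real vertex conditions, planar or not, is a limit of Dirichlet problems in plane domains.
\end{abstract}

\keywords{thin graph-like junction, quantum graph, vertex condition, threshold resonance, asymptotic approximation
\\
\hspace*{9pt} {\it MOS subject classification:} \ 35B25, 35P05, 47A10, 81Q35, 81Q37}

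\maketitle
\tableofcontents

\section{Introduction}\label{Sect1}

At a vertex of degree $d$, the Laplacian on a metric graph admits a $d^2$-parameter family of self-adjoint conditions \cite{Kuchment}. It is a long-standing problem to decide which of them describe a thin physical network; see the books \cite{Post-book,EK}. With Neumann walls and small nodes, the limit is the Kirchhoff condition \cite{KZ,RS}. Exner and Post \cite{EP}, building on \cite{CET}, showed that every self-adjoint condition is a limit of operators on Neumann networks if scaled electric and magnetic potentials are added and auxiliary channels are inserted at the vertex.

Quantum wires have Dirichlet walls, and for them much less is known. Small nodes disconnect the edges \cite{Post-2005}. For a fixed node scaled by $\eps$, the limit is determined by the bounded solutions of an inner problem at the threshold of the continuous spectrum \cite{MV,Grieser}, and generically there are no such solutions. Nontrivial limits were found in particular geometries: bent strips \cite{ACF,CE} and honeycomb lattices \cite{NRU}. Nazarov \cite{Nazarov} constructed a waveguide with two independent bounded solutions by fine tuning of its boundary. As far as we know, the following questions have remained open.
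\begin{itemize}
\item Which vertex conditions are limits of Dirichlet junctions when only the shape of the node may be chosen?
\item Which conditions containing the spectral parameter can appear in such limits?
\end{itemize}
Both are answered here in every dimension and for every number of edges (see Remark~\ref{answers}).

Our starting point is the paper of Mel'nyk \cite{Mel} on Neumann junctions with a concentrated mass. It shows that a node which disappears in the limit still acts through the solutions of an inner problem with linear growth in the outlets, and that a concentrated mass puts the spectral parameter into the vertex condition. We use this mechanism in the opposite direction: the vertex condition is given, and the inner problem is designed to produce it. No density is at our disposal, so the concentrated mass is replaced by a resonator, which holds a finite part of the norm of the solution in a vanishing volume.

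\subsection{Statement of the problem}

Let $\Upsilon\subset\R^{n-1}$, $n\ge2$, be a smooth bounded domain containing the origin. Denote by $\Lambda<\Lambda_2$ its first two Dirichlet eigenvalues and by $e>0$ the normalized first eigenfunction. Let $\Gamma\subset\R^n$ be a finite graph whose edges are segments or half-lines meeting only at vertices. Along each edge we fix Cartesian coordinates $(x,y)\in\R\times\R^{n-1}$. Near a given vertex, $x$ is always measured from that vertex.

\begin{definition}\label{def1}
A \emph{junction of thickness $\eps$ and node size $r$} is an open set $\Omega_\eps$ that, outside the balls of radius $r/2$ centred at the vertices, is a disjoint union of the cylinders $\{y/\eps\in\Upsilon\}$ around the edges. The part of a cylinder lying over the points of the edge at distance more than $r$ from its ends is called \emph{straight}.
\end{definition}

In $L^2(\Omega_\eps)$ we consider the operator
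\begin{equation}\label{Heps}
H_\eps=(-i\nabla-\mathbf a_\eps)^2-\eps^{-2}\Lambda
\end{equation}
with the Dirichlet condition on $\partial\Omega_\eps$. Here $\mathbf a_\eps$ is a bounded real vector field supported in the balls of Definition~\ref{def1}. The main case is $\mathbf a_\eps=0$.

We now describe the operators on $\Gamma$. For a vertex $v$ of degree $d$, let $\psi(v)\in\C^d$ and $\psi'(v)\in\C^d$ be the vectors of boundary values and of derivatives along the outgoing edges. \emph{Vertex data} consist of an integer $k_v\ge0$, a subspace $\W_v\subset\C^d$ and a Hermitian operator $A_v$ on $\W_v\oplus\C^{k_v}$. They are called \emph{real} if $\W_v$ is invariant under complex conjugation and $A_v$ commutes with it. In the space $\mathcal H=L^2(\Gamma)\oplus\bigoplus_v\C^{k_v}$, let $H$ be the self-adjoint operator of the form
\begin{equation}\label{form}
h[\psi,c]=\int_\Gamma|\psi'|^2dx+\sum_v\langle A_vw_v,w_v\rangle,\qquad w_v=(\psi(v),c_v).
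\end{equation}
Its form domain consists of the pairs $(\psi,c)$ with $\psi\in H^1$ on each edge and $\psi(v)\in\W_v$ at each vertex. Scalar products are linear in the first argument.

For $k_v=0$ this gives all self-adjoint vertex conditions \cite{Kuchment}. The vector $c_v$ describes internal states of the vertex. If $\W_v=\C^d$, eliminating it from the equation with spectral parameter $z$ gives, in block notation,
\begin{equation}\label{Theta}
\psi'(v)=\Theta(z)\psi(v),\qquad \Theta(z)=A_{11}-A_{12}(A_{22}-z)^{-1}A_{21}.
\end{equation}

{\bf The aim} is to find, for given vertex data, junctions $\Omega_\eps$ such that $H_\eps$ tends to $H$, and then to describe the limits of arbitrary junctions.

\subsection{Comments to the problem}

For arbitrary vertex data we construct smooth junctions of node size $\Oh(\eps)$ such that
$$
\big\|(H_\eps-z)^{-1}-J_\eps(H-z)^{-1}J_\eps^*\big\|\le C\eps^{1/2},\qquad z\in\C\setminus\R,
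$$
where $J_\eps$ is the natural identification operator (Theorem~\ref{main}). For real data $\mathbf a_\eps=0$.

The node is built from a large box for which $\Lambda$ is an eigenvalue of high multiplicity $m$. The cylinders are connected to it through small apertures, and a piece of one face is slightly corrugated. We prove that the corrugation controls the whole $m\times m$ matrix that describes the splitting of this eigenvalue. Tuning the matrix to zero gives a node with $m$ bounded solutions at the threshold. A detuning of order $\eps$ then prescribes the coupling between the edges, and one of order $\eps^2$ prescribes the internal states.

The use of a transversality condition to keep a multiple eigenvalue under singular perturbations is due to Colin de Verdi\`ere \cite{CdV}. The asymptotics near a small aperture is of the classical Helmholtz resonator type \cite{Gad}. Both steps are proved below in the form that we need.

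Section~\ref{Sect2} collects auxiliary statements. The node is constructed in Section~\ref{Sect3}. The approximation is built and justified in Section~\ref{Sect4}, and all possible limits are described in Section~\ref{Sect5}.

\section{Auxiliary statements}\label{Sect2}

\subsection{The energy space of the inner problem}

Let $\Xi$ be a junction of thickness $1$ and node size $R$ over a star of $d$ half-lines, with a vector potential $\mathbf a$. Let $\Xi^R$ be the bounded set that remains when the straight parts are removed. On the $j$-th straight part every function splits as
$$
U=U_j(x)e(y)+U^\perp ,
$$
where $U^\perp$ is orthogonal to $e$ on each cross-section.

We denote by $\V(\Xi)$ the space of functions $U$ such that $\theta U\in H_0^1(\Xi)$ for all $\theta\in C_c^\infty(\R^n)$, the $U_j$ are constant for $x>R$, and $U^\perp\in H^1$ on the straight parts. These constants form a vector $VU\in\C^d$. Put
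\begin{align*}
(U,\zeta)_0&=\int_{\Xi^R}U\bar\zeta+\int_{\Xi\setminus\Xi^R}U^\perp\overline{\zeta^\perp},\\
a(U,\zeta)&=\int_{\Xi^R}(\nabla-i\mathbf a)U\cdot\overline{(\nabla-i\mathbf a)\zeta}
+\int_{\Xi\setminus\Xi^R}\nabla U^\perp\cdot\nabla\overline{\zeta^\perp}-\Lambda(U,\zeta)_0 .
\end{align*}
The norm in $\V(\Xi)$ is given by
$\|U\|^2=\|U\|^2_{H^1(\Xi^R)}+\|U^\perp\|^2_{H^1(\Xi\setminus\Xi^R)}$.
Since $\Lambda_2>\Lambda$,
\begin{equation}\label{Garding}
a(U,U)\ge c\|U\|^2-C\|U\|^2_{L^2(\Xi^R)},
\end{equation}
and the restriction map $\V(\Xi)\to L^2(\Xi^R)$ is compact.

Suppose that $U\in H^1_0(\Xi)$ and $\big((-i\nabla-\mathbf a)^2-\Lambda\big)U=G\in L^2(\Xi)$. Let $\widehat U\in\V(\Xi)$ be obtained from $U$ by replacing $U_j(x)$ with $U_j(R)$ for $x>R$. Then
\begin{equation}\label{Green}
a(\widehat U,\zeta)=(G,\zeta)_0+\sum_{j=1}^dU_j'(R)\,\overline{V_j\zeta}\qquad\forall\,\zeta\in\V(\Xi).
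\end{equation}
To see this, cut off the constant modes of $\zeta$ at infinity, use the result as a test function, and integrate by parts in these modes over $x>R$.

\subsection{Reduction to a matrix}

Let $\mathbb V$ be a Hilbert space, and let $a_t$ be bounded Hermitian forms on it that depend smoothly on a finite-dimensional parameter $t$. Assume that
$$
a_t(U,U)\ge c\|U\|^2-\|KU\|^2
$$
with a compact operator $K$. Let $\ell:\mathbb V\to\C^m$ be a bounded linear map. For a closed subspace $\V$ with $\ell\V=\C^m$, put $\V^\circ=\V\cap\ker\ell$.

Suppose that
\begin{equation}\label{infsup}
\|U\|\le C\sup\big\{|a_t(U,\zeta)|:\ \zeta\in\V^\circ,\ \|\zeta\|\le1\big\}\qquad\forall\,U\in\V^\circ .
\end{equation}
Then there are unique $N_1,\dots,N_m\in\V$ such that $\ell_bN_a=\delta_{ab}$ and $a_t(N_a,\zeta)=0$ for $\zeta\in\V^\circ$. They depend smoothly on $t$. The Hermitian matrix $\A_{ba}=a_t(N_a,N_b)$ satisfies
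\begin{gather}
a_t(N_a,\zeta)=\sum_b\A_{ba}\,\overline{\ell_b\zeta}\qquad\forall\,\zeta\in\V,\label{Neq}\\
\partial_t\A_{ba}=(\partial_ta_t)(N_a,N_b).\label{deriv}
\end{gather}
The second identity holds because $\partial_tN_a\in\V^\circ$.

\begin{lemma}\label{stability}
Let $\V_i$ be a monotone sequence of closed subspaces, and let $\V_\infty$ be their intersection or the closure of their union, according as they decrease or increase. Assume that $\ell\V_\infty=\C^m$ and that $a_{t_0}$ has trivial kernel on $\V_\infty^\circ$.

Then \eqref{infsup} holds with one constant for all large $i\le\infty$ and all $t$ in a neighbourhood of $t_0$. In that neighbourhood $N_a^{(i)}\to N_a^{(\infty)}$ uniformly, and $\A^{(i)}\to\A^{(\infty)}$ in $C^1$.
\end{lemma}

\begin{proof}
Weak limits of sequences $U_i\in\V_i$ belong to $\V_\infty$. Each $U\in\V_\infty$ is a strong limit of some $U_i\in\V_i$, and a finite-dimensional correction gives $\ell U_i=\ell U$ for large $i$.

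Suppose that, along a subsequence, $U_i\in\V_i^\circ$, $\|U_i\|=1$, and the norms of $a_{t_0}(U_i,\cdot)$ on $\V_i^\circ$ tend to zero. Every weak limit of $U_i$ lies in the kernel of $a_{t_0}$ on $\V_\infty^\circ$, so it is zero. Hence $KU_i\to0$ and $a_{t_0}(U_i,U_i)\to0$, which is a contradiction. The same argument applies to $\V_\infty$ itself. This proves \eqref{infsup} at $t_0$, and by perturbation near $t_0$.

Fix $t$ and choose $\widetilde N_i\in\V_i$ with $\widetilde N_i\to N_a^{(\infty)}$ and $\ell\widetilde N_i=\ell N_a^{(\infty)}$. Passing to weakly convergent subsequences, we see that $a_t(\widetilde N_i,\zeta_i)\to0$ for every bounded sequence $\zeta_i\in\V_i^\circ$. By \eqref{infsup}, $N_a^{(i)}-\widetilde N_i\to0$. The convergence is uniform in $t$, since the derivatives $\partial_tN_a^{(i)}$ are uniformly bounded. The last assertion follows from \eqref{deriv}.
\end{proof}

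\subsection{An arithmetic lemma}

\begin{lemma}\label{Sidon}
For each $m_0$ there are arbitrarily large integers $M$ with the following property. The equation $p^2+q^2=M$ has $m\ge m_0$ solutions $(p_a,q_a)$ in positive integers, and the sums $p_a+p_b$, $a\le b$, are pairwise distinct.
\end{lemma}

\begin{proof}
Every prime congruent to $1$ modulo $4$ is the norm of a Gaussian prime with argument in $(0,\pi/4)$. Different primes have different arguments. Hence the primes above any given bound yield an infinite set $S$ of arguments.

Take $l$ with $m=2^l\ge m_0$. Let $M$ be a product of $l$ distinct such primes, with arguments $\theta=(\theta_1,\dots,\theta_l)\in S^l$. By unique factorization in $\mathbb Z[i]$ there are exactly $m$ solutions, and $p_a=\sqrt M\,|T_a(\theta)|$. Here $T_1,\dots,T_m$ are the functions
$$
\cos(\sigma\cdot\theta),\quad\sin(\sigma\cdot\theta),\qquad\sigma\in\{\pm1\}^l,\quad\sigma_1=1 .
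$$
They are linearly independent. Therefore
$$
\prod_{i<j}\sin(\theta_i-\theta_j)\prod_{\nu\in\{-2,\dots,2\}^m\setminus\{0\}}\ \sum_a\nu_aT_a(\theta)
$$
is a nonzero trigonometric polynomial, and it cannot vanish on all of $S^l$. At a point where it does not vanish, the primes are distinct and no nontrivial relation $p_a+p_b=p_c+p_{c'}$ holds.
\end{proof}

\section{Construction of the node}\label{Sect3}

In this section we work at one vertex, of degree $d$, in the stretched variables. An integer $k\ge0$ is given.

\subsection{The closed resonator}\label{closed}

Take $M$ from Lemma~\ref{Sidon} with $m\ge d+k$. In Cartesian coordinates $s_1,\dots,s_n$ consider the box
$$
Q=(0,L)^2\times(0,2^{1/4}L)^{n-2},\qquad \pi^2L^{-2}\Big(M+\frac{n-2}{\sqrt2}\Big)=\Lambda .
$$
Since $\sqrt2$ is irrational, the Dirichlet eigenspace of $Q$ at $\Lambda$ has the orthonormal basis
$$
\phi_a=c\,\sin\frac{\pi p_as_1}{L}\,\sin\frac{\pi q_as_2}{L}\prod_{i=3}^n\sin\frac{\pi s_i}{2^{1/4}L},\qquad a=1,\dots,m.
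$$
It has the following two properties.
\begin{itemize}
\item[(a)] The products $\sin(p_as)\sin(p_bs)$, $a\le b$, are linearly independent on every interval. Indeed, among the terms of a nontrivial combination take the one with the largest sum $p_a+p_b$. By Lemma~\ref{Sidon}, no other term contains this frequency.
\item[(b)] The outward normal derivatives $\partial_\nu\phi_a$ are linearly independent on every open part of every face. This holds because the $p_a$ are distinct, and so are the $q_a$.
\end{itemize}

Put the centre of $Q$ at the vertex, and rotate $Q$ so that each edge leaves it through the interior of a face. Let $P_j$ be the part of the $j$-th semi-infinite cylinder that lies outside $\overline Q$. We take $M$, and hence $L$, so large that the sets $\overline{P_j}$ are disjoint, each of them meets $\overline Q$ in the closure of an open subset $\gamma_j$ of one open face, and they do not cover the face $\{s_2=0\}$. Fix $R$ so that the ball of radius $R/4$ contains $\overline Q$, and set
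$$
\Xi_0=Q\cup P_1\cup\dots\cup P_d,\qquad \ell_bU=\int_QU\phi_b .
$$
The walls $\gamma_j$ do not belong to $\Xi_0$.

For $\mathbf a=0$, the form $a$ is positive definite on $\V(P_j)$. To see this, extend $U$ by zero to the whole semi-infinite cylinder. The definition of $\Lambda$ gives $a(U,U)\ge\int|\partial_xU|^2$, and $U$ vanishes near $x=0$. So $a(U,U)>0$ for $U\neq0$, and coercivity follows from \eqref{Garding}.

Consequently $a$ has trivial kernel on $\V(\Xi_0)^\circ$. The functions $N_a$ of Section~\ref{Sect2} are the $\phi_a$ extended by zero, and $\A=0$.

Next we introduce the parameters. Take a small ball centred on the face $\{s_2=0\}$, away from the other faces and from the $\overline{P_j}$. Take also a second ball, disjoint from the first, whose closure lies in $Q$. We deform the domain by the map $\mathrm{id}+X$, where $X$ is a smooth vector field supported in the first ball. We also add a smooth real potential $\mathbf a$ supported in the second ball.

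Pull the form back to the undeformed domain. By \eqref{deriv} and Hadamard's formula (see \cite{Henry}), the differential of $\A$ at $X=\mathbf a=0$ is
\begin{equation}\label{Hadamard}
\dot\A_{ba}=-\int_{\partial Q}(X\cdot\nu)\,\partial_\nu\phi_a\,\partial_\nu\phi_b
+i\int_Q\mathbf a\cdot(\phi_b\nabla\phi_a-\phi_a\nabla\phi_b).
\end{equation}

By (a), the products $\partial_\nu\phi_a\partial_\nu\phi_b$, $a\le b$, are linearly independent on the part of the face inside the first ball. Hence the first term runs over all real symmetric matrices.

Up to a factor common to all pairs, the function $\phi_b\partial_{s_2}\phi_a-\phi_a\partial_{s_2}\phi_b$, $a<b$, equals
$$
\sin\frac{\pi p_as_1}L\,\sin\frac{\pi p_bs_1}L\ w_{ab}(s_2).
$$
Here $w_{ab}$ is the Wronskian of two sines with different frequencies, so $w_{ab}\not\equiv0$. By (a) and analyticity, these functions are linearly independent in the second ball. Hence the second term runs over all purely imaginary Hermitian matrices.

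We can therefore choose fields $X(t')$ and $\mathbf a(t'')$, linear in $t'\in\R^{m(m+1)/2}$ and $t''\in\R^{m(m-1)/2}$, so that \eqref{Hadamard} is an isomorphism onto the Hermitian matrices. We write $t=(t',t'')$ and denote the pulled-back form by $a_t$. For $t''=0$ all the objects are real.

\subsection{Solutions with linear growth and the position of the apertures}

Let $Z_j\in\V(P_j)$ be the real function defined by
\begin{equation}\label{Z}
a(\zeta,Z_j)=V_j\zeta\qquad\forall\,\zeta\in\V(P_j).
\end{equation}
If its first mode is continued linearly beyond $x=R$, it becomes a solution of $(\Delta+\Lambda)Z=0$ in $P_j$ with linear growth.

We have $V_jZ_j=a(Z_j,Z_j)>0$, so $Z_j\not\equiv0$ in $P_j\cap\{x<R\}$. By odd reflection, $Z_j$ is analytic across $\gamma_j$. Uniqueness for the Cauchy problem shows that $\partial_\nu Z_j\ne0$ on a dense open subset of $\gamma_j$.

By (b), the vectors $(\partial_\nu\phi_a(o))_{a=1}^m$ span $\R^m$ as $o$ runs over this subset. So we can choose points $o_j\in\gamma_j$, one after another, such that
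\begin{equation}\label{rank}
\operatorname{rank}\big(\partial_\nu Z_j(o_j)\,\partial_\nu\phi_a(o_j)\big)_{j\le d,\ a\le m}=d .
\end{equation}

Let $\omega_j^\delta\subset\gamma_j$ be the open $(n-1)$-dimensional ball of radius $\delta$ about $o_j$, and put
$$
\Xi_\delta=\Xi_0\cup\omega_1^\delta\cup\dots\cup\omega_d^\delta .
$$
As $\delta\downarrow0$, the spaces $\V(\Xi_\delta)$ decrease to $\V(\Xi_0)$. By Lemma~\ref{stability}, the functions $N_a(\delta,t)$ and the matrix $\A(\delta,t)$ are defined for small $\delta$ and $t$, and $\A(\delta,\cdot)\to\A(0,\cdot)$ in $C^1$.

The inverse function theorem now gives points $t_\delta\to0$ such that $\A(\delta,t_\delta)=0$ and the differential in $t$ at $t_\delta$ is invertible. The same theorem applies to the map $t'\mapsto\A(\delta,(t',0))$ into the real symmetric matrices. By local uniqueness, $t_\delta''=0$.

In view of \eqref{Neq}, the functions $N_a(\delta,t_\delta)$ are $m$ bounded solutions of the homogeneous inner problem. It remains to show that their limits in the outlets fill $\C^d$.

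\subsection{Asymptotics near the apertures}

\begin{lemma}\label{aperture}
There is a constant $\kappa>0$ such that, as $\delta\to0$,
$$
V_jN_a(\delta,t_\delta)=-\kappa\,\delta^n\,\partial_\nu Z_j(o_j)\,\partial_\nu\phi_a(o_j)+o(\delta^n).
$$
\end{lemma}

\begin{proof} {\bf 1.} Write $N=N_a(\delta,t_\delta)$, $N^0=N_a(0,t_\delta)$ and $\A^0=\A(0,t_\delta)$. The function $N^0$ vanishes in each $P_j$. Near $o_j$ it satisfies
$$
-(\Delta+\Lambda)N^0=\sum_b\A^0_{ba}\phi_b\quad\text{in }Q,\qquad N^0=0\quad\text{on }\partial Q .
$$
Since $t_\delta\to0$, elliptic regularity gives $N^0\to\phi_a$ in $C^1$ near $o_j$, up to the face.

The difference $E=N-N^0$ belongs to $\V(\Xi_\delta)^\circ$. By \eqref{Neq} and Green's formula,
\begin{equation}\label{E}
a_{t_\delta}(E,\zeta)=-\sum_j\int_{\omega_j^\delta}\partial_\nu N^0\,\bar\zeta-\sum_b\A^0_{ba}\overline{\ell_b\zeta}
\qquad\forall\,\zeta\in\V(\Xi_\delta).
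\end{equation}
A test function vanishes on the wall around $\omega^\delta_j$. The scaled trace and Poincar\'e inequalities therefore give
$\int_{\omega_j^\delta}|\zeta|\le C\delta^{n/2}\|\nabla\zeta\|_{L^2(\Xi_\delta^R)}$.
Taking $\zeta\in\V(\Xi_\delta)^\circ$ in \eqref{E} and using \eqref{infsup}, we get $\|E\|\le C\delta^{n/2}$.

{\bf 2.} Put $E_\delta(\eta)=\delta^{-1}E(o_j+\delta\eta)$. These functions are defined in domains that exhaust the set $\mathcal S$, which consists of two open half-spaces and the unit aperture $\omega$ between them. They vanish on the wall and have bounded Dirichlet integrals.

Let $\mathcal D$ be the completion of $C_c^\infty(\mathcal S)$ in the Dirichlet norm. Every local weak limit $E_*$ belongs to $\mathcal D$: it vanishes on the wall, so the Poincar\'e inequality on dyadic shells allows us to cut it off at infinity.

In \eqref{E} take $\zeta=\delta\,\theta((\cdot-o_j)/\delta)$ with $\theta\in C_c^\infty(\mathcal S)$, and divide by $\delta^n$. The terms containing $\Lambda$ and $\A^0$ tend to zero, and we obtain
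$$
\int_{\mathcal S}\nabla E_*\cdot\nabla\bar\theta=-\partial_\nu\phi_a(o_j)\int_\omega\bar\theta .
$$
Thus $E_*=-\partial_\nu\phi_a(o_j)\,w$, where $w\in\mathcal D$ is the Riesz representative of $\theta\mapsto\int_\omega\bar\theta$. Put $\kappa=\int_\omega w=\|\nabla w\|^2_{L^2}>0$. By compactness of the trace,
\begin{equation}\label{traceE}
E_\delta\to-\partial_\nu\phi_a(o_j)\,w\quad\text{in }L^2(\omega).
\end{equation}

{\bf 3.} The extension of $Z_j$ by zero lies in $\V(\Xi_\delta)^\circ$, so $a_{t_\delta}(N,Z_j)=0$. On the other hand, the outward normal of $P_j$ on $\gamma_j$ is $-\nu$. Hence \eqref{Z} and Green's formula in $P_j$ give
$$
a_{t_\delta}(N,Z_j)=V_jN-\int_{\omega_j^\delta}N\,\partial_\nu Z_j .
$$
Since $N=E$ on $\omega_j^\delta$, the lemma follows from \eqref{traceE}.
\end{proof}

\subsection{The family of nodes}

By \eqref{rank} and Lemma~\ref{aperture}, we can fix $\delta$ so that the matrix $(V_jN_a(\delta,t_\delta))$ has rank $d$.

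To make the boundary smooth, exhaust $\Xi_\delta$ by an increasing sequence of smooth subdomains that differ from it only near the edges of $Q$ and near the sets $\overline{\gamma_j}$. If $n=2$, they can be taken simply connected. The union of their energy spaces is dense in $\V(\Xi_\delta)$, so Lemma~\ref{stability} applies again.

For a sufficiently large subdomain we thus obtain a point $t_*=(t_*',0)$ with three properties: $\A(t_*)=0$, the differential of $\A$ at $t_*$ is invertible, and $(V_jN_a)$ has rank $d$. We fix this subdomain and return all functions to the deformed domains.

For $t$ near $t_*$, change the basis $N_1,\dots,N_m$ by an invertible matrix $S(t)$ so that $V_jN_a=\delta_{ja}$. Then the last $m-d$ functions belong to $L^2$, and we orthonormalize them. This can be done smoothly in $t$, with $S(t)$ real for $t''=0$.

In the new basis the matrix of the form is $B(t)=S(t)^*\A(t)S(t)$. Since $\A(t_*)=0$, the differential of $B$ at $t_*$ is also invertible. So $B$ can be used as the parameter, and real matrices $B$ correspond to $t''=0$.

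Finally, on the straight parts $N_a^\perp$ solves $(\Delta+\Lambda)N_a^\perp=0$ and contains only transversal eigenvalues $\ge\Lambda_2$. Hence it decays exponentially. We have proved the following statement.

\begin{proposition}\label{node}
For given directions of $d$ edges and a given $k\ge0$, there exist $m\ge d+k$, $R>0$ and $b>0$ with the following property. To each Hermitian $m\times m$ matrix $B$ with $|B|\le2b$ there correspond a smooth junction $\Xi(B)$ of thickness $1$ and node size $R$, a smooth potential $\mathbf a(B)$, and a decomposition
$$
\V(\Xi(B))=\operatorname{span}\{N_1,\dots,N_m\}\oplus\V^\circ,
$$
such that:
\begin{enumerate}
\item $a(N_a,N_{a'})=B_{a'a}$, and $a(N_a,\zeta)=0$ for $\zeta\in\V^\circ$;
\item $V_jN_a=\delta_{ja}$, and $N_{d+1},\dots,N_m$ are orthonormal in $L^2(\Xi(B))$;
\item the estimate \eqref{infsup}, the bound $\|N_a\|\le C$ and the exponential decay of $N_a^\perp$ hold uniformly in $B$;
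\item $\Xi(B)$ and $\mathbf a(B)$ depend smoothly on $B$, and $\mathbf a(B)=0$ if $B$ is real.
\end{enumerate}
If $n=2$, the domains $\Xi(B)$ are simply connected.
\end{proposition}

\section{Asymptotic approximation for prescribed vertex data}\label{Sect4}

\subsection{Choice of the nodes}

Let vertex data be given on $\Gamma$. Apply Proposition~\ref{node} at each vertex, with the same $R$ for all of them; the construction allows any sufficiently large $R$. The index $v$ is omitted when only one vertex is involved.

We regard $\W\oplus\C^k$ as a subspace of $\C^m=\C^d\oplus\C^k\oplus\C^{m-d-k}$. Let $\Pi$ be the orthogonal projection onto its complement, and extend $A$ by zero on that complement. Put
\begin{equation}\label{Beps}
B_\eps=D_\eps AD_\eps+b\,\Pi,\qquad D_\eps=\operatorname{diag}\big(\eps^{1/2}I_d,\ \eps I_{m-d}\big).
\end{equation}
The matrices $D_\eps$ and $\Pi$ commute, and $B_\eps=b\Pi+\Oh(\eps)$. For real data $B_\eps$ is real.

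Near the vertex $v$, we let $\Omega_\eps$ coincide with $v+\eps\,\Xi(B_\eps)$, and we take the potential $\eps^{-1}\mathbf a(B_\eps)((\cdot-v)/\eps)$. The node size is $r=\eps R$.

For $1\le l\le m-d$, define
$$
Y_{v,l}=\eps^{-n/2}N_{d+l}\big((\cdot-v)/\eps\big)
$$
in the node and over the nearer half of each adjacent edge (over the whole of a half-line), and $Y_{v,l}=0$ elsewhere. These functions are orthonormal up to exponentially small errors.

The identification operator $J_\eps:\mathcal H\to L^2(\Omega_\eps)$ is
\begin{equation}\label{J}
J_\eps(\psi,c)=J_\eps^0\psi+\sum_v\sum_{l=1}^{k_v}c_{v,l}Y_{v,l}.
\end{equation}
Here $J_\eps^0\psi=\eps^{-(n-1)/2}\psi(x)e(y/\eps)$ on the straight parts, and $J_\eps^0\psi=0$ elsewhere. The two terms in \eqref{J} are orthogonal.

\subsection{Regular part}

Let $z\in\C\setminus\R$ and $\|g\|_{L^2(\Omega_\eps)}\le1$. Put
$$
u=(H_\eps-z)^{-1}g,\qquad f=H_\eps u=g+zu .
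$$
Then $\|u\|+\|f\|\le C$. From now on, constants are independent of $\eps$ and $g$ and are locally uniform in $z$.

Over the straight parts define $\psi=(J_\eps^0)^*u$. Extend it to the remaining end intervals of length $\eps R$ as an affine function, keeping it in $C^1$ on each edge. Separation of variables gives
\begin{equation}\label{regular}
-\psi''=(J_\eps^0)^*f\quad\text{on each edge},\qquad\|\psi\|_{H^2}\le C .
\end{equation}

Let $\theta(x)$ be a fixed cut-off function supported in the interior of an edge, and test $H_\eps u=f$ with $\theta^2u$. The transversal part of the form is nonnegative, so
\begin{equation}\label{Cacc}
\|\theta\,\partial_xu\|_{L^2(\Omega_\eps)}\le C .
\end{equation}

\subsection{Inner part and matching}

Fix a vertex $v$. Let $\chi$ be equal to $1$ in its node, on the adjacent half-lines and on the first two thirds of the adjacent finite edges. On these finite edges let it depend only on $x$ and vanish beyond three quarters of the length. By \eqref{Cacc}, $\|H_\eps(\chi u)\|\le C$.

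On $\Xi(B_\eps)$ consider the functions
$$
U(\xi)=\eps^{\frac{n-1}2}(\chi u)(v+\eps\xi),\qquad
F(\xi)=\eps^{\frac{n-1}2}\big(H_\eps(\chi u)\big)(v+\eps\xi).
$$
This scaling multiplies $L^2$ norms by $\eps^{-1/2}$. The identity \eqref{Green} takes the form
\begin{equation}\label{inner}
a(\widehat U,\zeta)=\eps^2(F,\zeta)_0+\eps\,\langle\psi'(v),V\zeta\rangle\qquad\forall\,\zeta\in\V(\Xi(B_\eps)).
\end{equation}

Following Proposition~\ref{node}, write
$$
\widehat U=\sum_{a=1}^m\alpha_aN_a+U^\circ,\qquad
\alpha=(\alpha',\alpha'')\in\C^d\oplus\C^{m-d},\quad U^\circ\in\V^\circ ,
$$
and put $w=(\alpha',\eps^{1/2}\alpha'')$. The right-hand side of \eqref{inner} is $\Oh(\eps)\|\zeta\|$. Taking $\zeta\in\V^\circ$, we get $\|U^\circ\|\le C\eps$. Applying $V$ and using \eqref{regular}, we find
\begin{equation}\label{match1}
\alpha'=\psi(v)+\Oh(\eps).
\end{equation}

In particular $\alpha'$ is bounded, and so
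\begin{equation}\label{match2}
\Big\|\widehat U-\sum_{a>d}\alpha_aN_a\Big\|_0\le C .
\end{equation}
Multiply the difference in \eqref{match2} by $N_{d+l}$ and return to the original variables. This gives
\begin{equation}\label{match3}
w_{d+l}=(u,Y_{v,l})+\Oh(\eps^{1/2}),\qquad 1\le l\le m-d .
\end{equation}
Thus $w$ is bounded.

Now take $\zeta=N_a$ in \eqref{inner}. We obtain
\begin{align*}
(B_\eps\alpha)_j&=\eps\,\psi_j'(v)+\Oh(\eps^{3/2}),&&1\le j\le d,\\
(B_\eps\alpha)_{d+l}&=\eps^{3/2}(f,Y_{v,l})+\Oh(\eps^2),&&1\le l\le m-d .
\end{align*}
In the second line the error comes only from the cut-offs, and it is in fact exponentially small.

Since $\alpha=\eps^{1/2}D_\eps^{-1}w$, multiplication by $\eps^{-1/2}D_\eps^{-1}$ and \eqref{Beps} yield
\begin{equation}\label{match4}
Aw+bD_\eps^{-2}\Pi w=\big(\psi'(v),\,(f,Y_{v,1}),\dots,(f,Y_{v,m-d})\big)+\Oh(\eps^{1/2}).
\end{equation}
The right-hand side is bounded and $\Pi A=0$. Hence
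\begin{equation}\label{match5}
\Pi w=\Oh(\eps).
\end{equation}
Relation \eqref{match5} says that the boundary vector lies almost in $\W$ and that the superfluous states of the resonator are almost absent. The projection of \eqref{match4} onto $\W\oplus\C^k$ is the prescribed vertex condition, up to an error $\Oh(\eps^{1/2})$.

\subsection{Justification}

By \eqref{match1} and \eqref{match5}, there is a pair $\Psi=(\widetilde\psi,c)$ in the domain of $h$ such that
$$
\|\widetilde\psi-\psi\|_{H^1}=\Oh(\eps),\qquad(\widetilde\psi(v),c_v)=(I-\Pi_v)w_v\quad\text{for all }v .
$$

In the original variables, the norm in \eqref{match2} acquires the factor $\eps^{1/2}$. The nodes and the half-edges adjacent to them cover $\Omega_\eps$. Together with \eqref{match5}, this gives the first of the estimates
\begin{equation}\label{just1}
\|u-J_\eps\Psi\|\le C\eps^{1/2},\qquad\|J_\eps^*u-\Psi\|_{\mathcal H}\le C\eps^{1/2}.
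\end{equation}
The second follows from \eqref{match3} and from the boundedness of $\psi$ on the end intervals of length $\eps R$.

Let $\Phi$ belong to the domain of $h$, and let $\|\Phi\|_1$ be its norm there. Integrate by parts in \eqref{regular}, and multiply \eqref{match4} by the vertex vector of $\Phi$, which lies in $\W\oplus\C^k$. The terms containing $\psi'(v)$ cancel, and we get
$$
h(\Psi,\Phi)=(J_\eps^*f,\Phi)_{\mathcal H}+\Oh(\eps^{1/2})\|\Phi\|_1 .
$$
Since $f=g+zu$, the second estimate in \eqref{just1} gives
$$
h(\Psi,\Phi)-z(\Psi,\Phi)_{\mathcal H}=(J_\eps^*g,\Phi)_{\mathcal H}+\Oh(\eps^{1/2})\|\Phi\|_1 .
$$
The operator $(H-z)^{-1}$ is bounded from the dual of the form domain to $\mathcal H$. Therefore
$\Psi=(H-z)^{-1}J_\eps^*g+\Oh(\eps^{1/2})$.
Substituting this into the first estimate in \eqref{just1}, we arrive at the main result.

\begin{theorem}\label{main}
Let $n\ge2$, and let arbitrary vertex data be given on $\Gamma$. For all small $\eps$ there are smooth junctions $\Omega_\eps$ of thickness $\eps$ and node size $\Oh(\eps)$, and potentials $\mathbf a_\eps$ supported in the nodes, such that
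\begin{equation}\label{estimate}
\big\|(H_\eps-z)^{-1}-J_\eps(H-z)^{-1}J_\eps^*\big\|\le C\eps^{1/2},\qquad z\in\C\setminus\R .
\end{equation}
The constant $C$ is locally uniform in $z$. If the data are real, then $\mathbf a_\eps=0$. If $n=2$, the nodes are simply connected.
\end{theorem}

Functions in the domain of $H$ are bounded, so we also have
$$
\|(I-J_\eps^*J_\eps)(H-z)^{-1}\|=\Oh(\eps^{1/2}).
$$
Thus \eqref{estimate} is convergence in the generalized norm resolvent sense of \cite{Post-book}.

\begin{corollary}\label{cor1}
A system of self-adjoint vertex conditions on $\Gamma$ is a limit of shifted Dirichlet Laplacians without a magnetic field if and only if it is invariant under complex conjugation. Each real condition of the form $\psi(v)\in\W$, $\psi'(v)\perp\W$ is obtained by the homothety of a single node.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main} with $k_v=0$. For necessity, note that $H_\eps$ and $J^0_\eps$ commute with complex conjugation, and hence so does the limit. In the last assertion $A=0$, so $B_\eps=b\Pi$ does not depend on $\eps$.
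\end{proof}

\begin{corollary}\label{cor2}
The Laplacian on any compact metric graph with any real vertex data is a limit, in the sense of \eqref{estimate}, of shifted Dirichlet Laplacians in smooth bounded open subsets of $\R^2$.
\end{corollary}

\begin{proof}
Place the vertices in a small disc. Draw the edges as polygonal lines of the prescribed lengths, in general position, and regard their corners and crossings as new vertices.

At a corner take $\W=\{(\xi,\xi)\}$. At a crossing, with the edges in cyclic order, take $\W=\{(\xi,\eta,\xi,\eta)\}$. In both cases take $k=0$ and $A=0$. These conditions say that $\psi$ and $\psi'$ are continuous along each original edge, so the operator is unchanged. Now apply Theorem~\ref{main}.
\end{proof}

\section{Description of all possible limits}\label{Sect5}

\subsection{Conditions containing the spectral parameter}

Let $\Gamma$ be a star of $d$ half-lines. We now allow arbitrary junctions with $\eps\to0$ and $r\to0$. Their nodes may hold any number of internal states, so we study the compressed resolvents
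$$
\mathcal R_\eps(z)=(J_\eps^0)^*(H_\eps-z)^{-1}J_\eps^0\quad\text{in }L^2(\Gamma),\qquad\operatorname{Im}z>0 .
$$

A \emph{Schur function} is an analytic $d\times d$ matrix function $W(z)$ on the upper half-plane with $|W(z)|\le1$. For such a function, let $\mathcal R_W(z)g$ be the solution $\psi\in H^2$ of
\begin{equation}\label{Wproblem}
-\psi''-z\psi=g,\qquad\psi'(0)+i\psi(0)=W(z)\big(\psi'(0)-i\psi(0)\big).
\end{equation}
This is the classical parametrization of generalized resolvents, which goes back to \v Straus \cite{Straus}.

Let $\mu=\sqrt z$ lie in the first quadrant. Then $|\mu+1|>|\mu-1|$, and $\mathcal R_W(z)$ has the kernel
\begin{equation}\label{kernel}
\begin{gathered}
\frac i{2\mu}\Big(e^{i\mu|x-x'|}I+e^{i\mu(x+x')}\mathsf S\Big),\\
\mathsf S=\big((\mu+1)I-(\mu-1)W\big)^{-1}\big((\mu-1)I-(\mu+1)W\big).
\end{gathered}
\end{equation}
In particular, $\mathcal R_W(z)$ depends continuously on the matrix $W(z)$ in the operator norm. It also determines this matrix, since $\psi'(0)-i\psi(0)$ takes all values in $\C^d$ as $g$ varies.

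\subsection{Every limit is given by a Schur function}

Let $u=(H_\eps-z)^{-1}J_\eps^0g$ and $\psi=\mathcal R_\eps(z)g$. Then $-\psi''-z\psi=g$ for $x>r$. Rescale $u$ as in Section~\ref{Sect4}, with $\chi=1$ and $R=r/\eps$. By \eqref{Green},
\begin{equation}\label{NtD}
a(\widehat U,\zeta)-\eps^2z(\widehat U,\zeta)_0=\eps\langle q,V\zeta\rangle\quad\forall\,\zeta,\qquad q=\psi'(r).
\end{equation}

By \eqref{Garding}, this problem is uniquely solvable for nonreal $z$ and every $q\in\C^d$. So $V\widehat U=M_\eps(z)q$ with an analytic matrix $M_\eps$, which is symmetric if $\mathbf a_\eps=0$. Taking $\zeta=\widehat U$ shows that $\operatorname{Im}\langle M_\eps(z)q,q\rangle\ge0$. Hence
$$
W_\eps=(I+iM_\eps)(I-iM_\eps)^{-1}
$$
is a Schur function.

Since $\psi(r)=M_\eps(z)\psi'(r)$, the function $\psi$ satisfies the boundary condition of \eqref{Wproblem} at the point $r$, with $W_\eps$ in place of $W$. Thus the kernel of $\mathcal R_\eps(z)$ is \eqref{kernel} for $W_\eps$, translated by $r$. It follows that
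$$
\|\mathcal R_\eps(z)-\mathcal R_{W_\eps}(z)\|=\Oh(r^{1/2}).
$$
By Montel's theorem, a subsequence of $W_\eps$ converges locally uniformly to a Schur function $W$. Along it, $\mathcal R_\eps(z)\to\mathcal R_W(z)$.

\subsection{Every Schur function is attained}

Let $W$ be a Schur function and $0<\rho<1$. The condition in \eqref{Wproblem} for $\rho W$ reads
$$
\psi'(0)=\Theta(z)\psi(0),\qquad\Theta=i(\rho W+I)(\rho W-I)^{-1},
$$
and $\operatorname{Im}\Theta\le0$. By the matrix Herglotz representation (see \cite{GT}),
$$
-\Theta(z)=C_0+\int_{\R\cup\{\infty\}}\frac{1+Ez}{E-z}\,d\sigma(E).
$$
Here $C_0$ is Hermitian, $\sigma$ is a finite nonnegative matrix measure, and the integrand equals $z$ at $E=\infty$. The pair $(C_0,\sigma)$ is unique. So it is real if $W$ is symmetric.

Approximate $\sigma$ weakly by finite sums of rank-one atoms on $\R$, real in the symmetric case. Then $\Theta$ is a locally uniform limit of functions
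$$
A_{11}-\sum_{l=1}^k\frac{v_lv_l^*}{E_l-z}.
$$
These have the form \eqref{Theta} with $A_{12}=(v_1,\dots,v_k)$ and $A_{22}=\operatorname{diag}(E_l)$.

For each of them, Theorem~\ref{main} provides junctions whose compressed resolvents converge to the corresponding solution operator. We choose a diagonal sequence, letting $\rho\to1$ and taking $\eps$ so small at each step that the node size tends to zero. This completes the proof of the following theorem.

\begin{theorem}\label{classification}
Let $\Gamma$ be a star of $d$ half-lines in $\R^n$, $n\ge2$.
\begin{enumerate}
\item Every sequence of junctions whose thickness and node size tend to zero has a subsequence along which $\mathcal R_\eps(z)\to\mathcal R_W(z)$ in norm for all $z$ with $\operatorname{Im}z>0$, where $W$ is a Schur function. If there is no magnetic field, then $W(z)^{\mathsf T}=W(z)$.
\item Every Schur function arises in this way from smooth junctions. Every symmetric Schur function arises from smooth junctions without a magnetic field.
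\end{enumerate}
\end{theorem}

\begin{remark}\label{answers}
The shape of the node alone produces every self-adjoint vertex condition that is compatible with time reversal (Corollary~\ref{cor1}). For conditions containing the spectral parameter, the only restrictions are analyticity, contractivity and symmetry (Theorem~\ref{classification}). A magnetic field in the node removes the symmetry restriction. For example, the condition with a point mass $m_*>0$,
$$
\psi_1(0)=\dots=\psi_d(0),\qquad\sum_j\psi_j'(0)=-z\,m_*\,\psi_1(0),
$$
which is of the type derived in \cite{Mel} for a heavy node, also arises from a homogeneous medium with Dirichlet walls.
\end{remark}

\begin{remark}
The resonator has eigenvalues below $\Lambda$, so our operators $H_\eps$ have eigenvalues of order $-\eps^{-2}$. They leave every bounded set and do not affect \eqref{estimate}. In general, spectrum escaping to $-\infty$ cannot be avoided. If operators $H_\eps$ without a field are uniformly bounded below, their resolvents preserve positivity for large negative $z$, and so does the limit. This excludes, for instance, the condition $\psi_1(0)=-\psi_2(0)$, $\psi_1'(0)=\psi_2'(0)$.
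\end{remark}

\begin{thebibliography}{99}

\bibitem{ACF}
S. Albeverio, C. Cacciapuoti and D. Finco, Coupling in the singular limit of thin quantum waveguides, \emph{J. Math. Phys.} {\bf 48} (2007) 032103.

\bibitem{CE}
C. Cacciapuoti and P. Exner, Nontrivial edge coupling from a Dirichlet network squeezing: the case of a bent waveguide, \emph{J. Phys. A} {\bf 40} (2007) F511--F523.

\bibitem{CET}
T. Cheon, P. Exner and O. Turek, Approximation of a general singular vertex coupling in quantum graphs, \emph{Ann. Physics} {\bf 325} (2010) 548--578.

\bibitem{CdV}
Y. Colin de Verdi\`ere, Sur une hypoth\`ese de transversalit\'e d'Arnold, \emph{Comment. Math. Helv.} {\bf 63} (1988) 184--193.

\bibitem{EK}
P. Exner and H. Kova\v r\'{\i}k, \emph{Quantum Waveguides} (Springer, 2015).

\bibitem{EP}
P. Exner and O. Post, A general approximation of quantum graph vertex couplings by scaled Schr\"odinger operators on thin branched manifolds, \emph{Comm. Math. Phys.} {\bf 322} (2013) 207--227.

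\bibitem{Gad}
R.R. Gadyl'shin, Surface potentials and the method of matching asymptotic expansions in the Helmholtz resonator problem, \emph{St. Petersburg Math. J.} {\bf 4} (1993) 273--296.

\bibitem{GT}
F. Gesztesy and E. Tsekanovskii, On matrix-valued Herglotz functions, \emph{Math. Nachr.} {\bf 218} (2000) 61--138.

\bibitem{Grieser}
D. Grieser, Spectra of graph neighborhoods and scattering, \emph{Proc. London Math. Soc.} {\bf 97} (2008) 718--752.

\bibitem{Henry}
D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations} (Cambridge University Press, 2005).

\bibitem{Kuchment}
P. Kuchment, Quantum graphs I. Some basic structures, \emph{Waves Random Media} {\bf 14} (2004) S107--S128.

\bibitem{KZ}
P. Kuchment and H. Zeng, Convergence of spectra of mesoscopic systems collapsing onto a graph, \emph{J. Math. Anal. Appl.} {\bf 258} (2001) 671--700.

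\bibitem{Mel}
T.A. Mel'nyk, Asymptotic approximations for eigenvalues and eigenfunctions of a spectral problem in a thin graph-like junction with a concentrated mass in the node, arXiv preprint (2020).

\bibitem{MV}
S. Molchanov and B. Vainberg, Scattering solutions in networks of thin fibers: small diameter asymptotics, \emph{Comm. Math. Phys.} {\bf 273} (2007) 533--559.

\bibitem{Nazarov}
S.A. Nazarov, Waveguide with double threshold resonance at a simple threshold, \emph{Sb. Math.} {\bf 211} (2020) 1080--1126.

\bibitem{NRU}
S.A. Nazarov, K. Ruotsalainen and P. Uusitalo, Multifarious transmission conditions in the graph models of carbon nano-structures, \emph{Mater. Phys. Mech.} {\bf 29} (2016) 107--115.

\bibitem{Post-2005}
O. Post, Branched quantum wave guides with Dirichlet boundary conditions: the decoupling case, \emph{J. Phys. A} {\bf 38} (2005) 4917--4931.

\bibitem{Post-book}
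O. Post, \emph{Spectral Analysis on Graph-Like Spaces}, Lecture Notes in Math. {\bf 2039} (Springer, 2012).

\bibitem{RS}
J. Rubinstein and M. Schatzman, Variational problems on multiply connected thin strips I, \emph{Arch. Ration. Mech. Anal.} {\bf 160} (2001) 271--308.

\bibitem{Straus}
A.V. \v Straus, Generalized resolvents of symmetric operators, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 18} (1954) 51--86.

\end{thebibliography}
\end{document}
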